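# The price of information in linear partial monitoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linear partial monitoring contains linear bandits, semi-bandits and bandits with biased feedback. The exponent of the horizon $T$ in its minimax regret is known, but the general upper and lower bounds differ by a power of the dimension $d$. We define a rate $\varepsilon_T$ through an optimal design problem for a Gaussian width. For every finite game and every horizon, we prove that the minimax regret lies between $T\varepsilon_T/\log^2(ed)$ and $T\varepsilon_T+d\log(2T)$, up to numerical constants, provided that the actions may carry known costs. Costs of the vanishing size $\varepsilon_T$ suffice, and the lower bound is false without them. For ordinary linear bandits, with no costs, we determine up to $\log^2(ed)$ the minimax regret over every class of action sets closed under taking subsets. The main step is to show that every action set has a subset on which adaptive sampling beats the best fixed design for the whole set by at most a factor of order $\log^2(ed)$.

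## 1 Introduction

In many sequential decision problems, what the player observes differs from what she earns. For instance, an employer may see only prejudiced evaluations of the people she hires. Gaucher, Carpentier and Giraud [8] studied this situation for a binary sensitive attribute. They bounded the regret by $\kappa_*^{1/3}T^{2/3}\log(T)^{1/3}$, where $\kappa_*$ is the value of an optimal design problem, and gave action sets on which this is nearly sharp. They also pointed to the broader question of how the regret in linear partial monitoring depends on the geometry of the game and on its dimension. This question is the subject of the present paper.

**Linear partial monitoring problem.** A game is a finite set $\mathcal A$ of actions, each with a feature $x_a\in\mathbb R^d$ and an observation matrix $M_a$ having $d$ columns. Each action may also have a cost $c_a\in[0,1]$. The player knows all of these, but not the parameter $\theta\in\Theta\subset\mathbb R^d$. At round $t\le T$ she chooses $a_t$, earns the hidden reward $x_{a_t}^\top\theta-c_{a_t}$, and observes
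$$y_t=M_{a_t}\theta+\xi_t,$$
where the $\xi_t$ are independent standard Gaussian vectors. The gaps and the regret are
$$\Delta_a(\theta,c)=\max_{a'}\,(x_{a'}^\top\theta-c_{a'})-(x_a^\top\theta-c_a),\qquad R_T=\mathbb E\sum_{t\le T}\Delta_{a_t}(\theta,c).$$
For $b\in[0,1]$, the minimax regret with costs of size at most $b$ is
$$R_T^*(b)=\sup_{c\in[0,b]^{\mathcal A}}\ \inf_{\text{policy}}\ \sup_{\theta\in\Theta}R_T .$$
The policy may depend on $c$. Linear bandits correspond to $M_a=x_a^\top$.

**Preliminary discussion.** To choose among the actions of a set $S$, it is enough to estimate all their rewards. The error of this estimation is a Gaussian width. Choosing can however be much easier than estimating, since an adaptive player may locate a good region cheaply and then concentrate her measurements there. We show that such shortcuts are fragile. Up to logarithms, they disappear when suitable actions are removed or made slightly more expensive, even though the player is told about the change.

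### 1.1 Related work

Linear partial monitoring was studied in [2, 14]. Kirschner, Lattimore and Krause [10, 11] classified the finite games by the exponent of $T$. Their upper bounds involve the dimension and an alignment constant, and are not matched in these parameters by their lower bounds. Geometric upper bounds for adversarial games, tight in several examples, appear in [5].

The decision-estimation coefficient [6, 7] gives bounds for general interactive problems. The resulting sample complexities are separated by an estimation term, which can be of order $d$ in linear models. Chen et al. [3] describe this gap as a main open question of that theory, and characterize convex classes up to polynomial factors.

Designs minimizing a Gaussian width were introduced for pure exploration by Katz-Samuels et al. [9], and for regret by Wagenmaker, Katz-Samuels and Jamieson [18]. Maiti, Xu and Jamieson [15] proved that the width is necessary for *non-adaptive* best-arm identification; see [1] for a version with offline data. For adaptive algorithms, [15] proves nearly matching bounds on balls, cubes, $m$-sets and products of simplices. It also shows that adaptivity gains a polynomial factor on a union of orthogonal balls. To our knowledge, no lower bound in terms of the width was available for adaptive algorithms and general geometries.

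### 1.2 Contribution and outline

Section 2 defines the rate $\varepsilon_T(b)$ and an elimination algorithm. Section 3 bounds its regret by $T\varepsilon_T(b)$, up to a rounding term. This part refines ideas of [8, 18].

Our main contribution is the lower bound of Section 4. It matches the upper bound within $\log^2(ed)$ for every game and every horizon, as soon as $b\ge\varepsilon_T(0)$. It follows from a result on adaptive sampling, Theorem 3, whose proof rests on a data processing inequality for adaptive Gaussian measurements. Section 5 treats linear bandits and multi-dimensional sensitive attributes. The proofs are in the Appendix.

### 1.3 Notations and additional assumptions

We write $\ell=\log(ed)$. The letter $C$ denotes numerical constants, which may change from line to line, and $g$ is a standard Gaussian vector of $\mathbb R^d$. Subsets of actions are always non-empty. For $S\subset\mathcal A$, let $\operatorname{osc}_S(\theta)=\max_{a,a'\in S}(x_a-x_{a'})^\top\theta$. We take $\Theta=\{\theta:\operatorname{osc}_{\mathcal A}(\theta)\le1\}$, so all gaps are at most $2$.

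A design is a map $\mu:\mathcal A\to\mathbb R_+$, with information matrix $V(\mu)=\sum_a\mu(a)M_a^\top M_a$. We assume that $\theta$ is identifiable, that is, $\sum_aM_a^\top M_a\succ0$. The Gaussian width of $S$ is
$$w(S,V)=\mathbb E\max_{a\in S}x_a^\top V^{-1/2}g=\tfrac12\,\mathbb E\operatorname{osc}_S(V^{-1/2}g),$$
with $w(S,V)=\infty$ when $V$ is singular. We have $w(S,tV)=t^{-1/2}w(S,V)$. By Jensen's inequality, $\mathbb EF(V^{-1/2}g)$ is non-increasing in $V$ for every convex $F$.

## 2 Width Phased Elimination algorithm

### 2.1 Optimal design for comparing near-optimal actions

For a gap vector $\Delta$ and $u>0$, let $S_u(\Delta)=\{a:\Delta_a\le u\}$ and
$$\kappa(\Delta,u)=\inf\Big\{\sum_a\mu(a)(\Delta_a\vee u)\ :\ w\big(S_u(\Delta),V(\mu)\big)\le1\Big\}.\tag{1}$$
This is the analogue of the $\Delta$-optimal design of [8], with a width in place of the variance of the bias estimator. Comparing the $u$-optimal actions with precision $u$ costs a regret of order $\kappa(\Delta,u)/u^2$. Not comparing them may cost $Tu$. The rate balances these two terms.

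**Definition 1.** For $b\in[0,1]$, with the convention $\sup\emptyset=0$,
$$\kappa_b(u)=\sup_{\theta\in\Theta,\ c\in[0,b]^{\mathcal A}}\kappa\big(\Delta(\theta,c),u\big),\qquad \varepsilon_T(b)=\sup\{u\in(0,1]:\kappa_b(u)\ge Tu^3\}.$$

The function $\kappa_b$ is bounded on $(0,1]$, so $\varepsilon_T(b)=O(T^{-1/3})$ for a fixed game.

**Lemma 1.** (i) The function $u\mapsto\kappa_b(u)/u$ is non-increasing on $(0,\infty)$. (ii) If $b\ge\varepsilon_T(0)$, then $\varepsilon_T(0)\le\varepsilon_T(b)\le2b$.

### 2.2 Outline of the algorithm

The algorithm keeps a set $\mathcal A_l$ of active actions and upper estimates $\widehat\Delta^l$ of the gaps. It oversamples in the early phases, where a mistake would be expensive.

**Algorithm 1.** Set $\varepsilon=2(\varepsilon_T(b)\vee d/T)$, $u_l=2^{1-l}$, $\mathcal A_0=\mathcal A$ and $\widehat\Delta^0\equiv2$. For $l=0,1,\dots$, while $u_l\ge\varepsilon$:

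1. Find $\mu_l$ with $w(\mathcal A_l,V(\mu_l))\le1$ and $\sum_a\mu_l(a)\widehat\Delta^l_a\le8T\varepsilon^2u_l$. If there is none, leave the loop.
2. Find $\mu_l'$ supported on at most $Cd$ actions, with $V(\mu_l')\succeq V(\mu_l)$ and $\sum_a\mu'_l(a)\widehat\Delta^l_a\le16T\varepsilon^2u_l$.
3. Play each action $\lceil n_l\mu_l'(a)\rceil$ times, where $n_l=u_l^{-3/2}\varepsilon^{-1/2}$. Compute the least squares estimator $\widehat\theta_l$ from this phase, and set $\widehat r_a=x_a^\top\widehat\theta_l-c_a$.
4. Set $\mathcal A_{l+1}=\{a\in\mathcal A_l:\max_{a'\in\mathcal A_l}\widehat r_{a'}-\widehat r_a\le u_l/4\}$. Set $\widehat\Delta^{l+1}_a=u_{l+1}$ on $\mathcal A_{l+1}$, and $\widehat\Delta_a^{l+1}=\widehat\Delta_a^l$ elsewhere.

After the loop, play any active action. Stop at time $T$.

## 3 Upper bound on the worst-case regret

**Theorem 1.** For every game, every $T\ge1$ and $b\in[0,1]$, and all $c\in[0,b]^{\mathcal A}$ and $\theta\in\Theta$, Algorithm 1 satisfies
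$$R_T\le C\big(T\varepsilon_T(b)+d\log(2+T/d)\big).$$

The leading term carries no additional logarithm of $T$ or of $|\mathcal A|$. The second term comes from rounding the designs.

## 4 Lower bounds on the regret

### 4.1 Lower bound on the worst-case regret

**Theorem 2.** For every game, every $T\ge1$ and every $b\in[0,1]$,
$$R_T^*(b)\ge\frac{T\,(\varepsilon_T(b)\wedge b)}{C\log^2(ed)}.$$

Together with Theorem 1 and Lemma 1(ii), this gives the announced characterization.

**Corollary 1.** For every game, every $T\ge 1$ and every $b\in[\varepsilon_T(0),1]$,
$$\frac{T\varepsilon_T(b)}{C\log^2(ed)}\le R_T^*(b)\le C\big(T\varepsilon_T(b)+d\log(2+T/d)\big).$$
For $b=\varepsilon_T(0)$, one can replace $\varepsilon_T(b)$ by $\varepsilon_T(0)$ on both sides.

The case $b=1$ covers arbitrary known costs. The case $b=\varepsilon_T(0)$ is a local minimax statement. The quantity $\varepsilon_T(0)$ is computed from the game without costs, and it governs the regret over a shrinking neighbourhood of that game.

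This neighbourhood cannot be reduced to a point. The following example adapts the norm estimation idea of [15].

**Proposition 1.** For infinitely many $d$ and all $T$ large enough, there is a game such that
$$R_T^*(0)\le C\,d^{-1/9}\ell^{1/3}\,T\varepsilon_T(0).$$

By Corollary 1, vanishing known costs multiply the minimax regret of these games by a power of $d$.

### 4.2 Lower bound for adaptive sampling

A *procedure* plays a bounded number of actions, adaptively and possibly at random, and then outputs an action $\widehat a$. Its information matrix is $J=\sum_tM_{a_t}^\top M_{a_t}$. We describe its budget by a convex set $\mathcal B$ of matrices, which can encode a number of samples or a regret.

**Theorem 3.** Let $\mathcal B$ be a compact convex set of positive semidefinite matrices, and let $B_1\in\mathcal B$ be invertible. Let $\|\cdot\|$ be a seminorm on $\mathbb R^d$, and let $S\subset\mathcal A$ satisfy
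$$w_*:=\inf_{B\in\mathcal B}w(S,B)>0 .$$
Suppose that for each $S'\subset S$ we are given a procedure with output in $S'$, such that $\mathbb E_\theta J\in\mathcal B$ for all $\theta\in\mathbb R^d$. Then there exist $S'\subset S$ and $\theta$ with $\|\theta\|\le\mathbb E\|B_1^{-1/2}g\|$ for which the procedure of $S'$ satisfies
$$\mathbb P_\theta\Big(\max_{a\in S'}(x_a-x_{\widehat a})^\top\theta\ge\frac{w_*}{C\log^2(ed)}\Big)\ge\frac14 .$$

Conversely, a fixed design with information matrix $B$ gives an expected error of at most $2w(S,B)$ on every subset of $S$.

Let us describe the proof. A Gaussian prior alone is not enough, because many actions may then be nearly optimal. Shifting the prior towards one action also fails, because the shift can be located by estimating norms. We therefore take for $S'$ a short random list, and correlate one of its entries with $\theta$ in a way that leaves $\theta$ exactly Gaussian. A fixed point argument chooses the prior and the list so that, on average, the procedure learns only a small fraction of the variance of $\theta$ in every direction. Lemma 3 then shows that it learns too little to find the planted entry.

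Lemma 3 is an information-theoretic relative of the revealment inequality of Schramm and Steif [16]. The random list follows the soft covering idea of Wyner [19]. Hard instances that depend on the algorithm are also central in [7].

## 5 Consequences for linear and biased linear bandits

### 5.1 Linear bandits

Let $\mathcal X\subset\mathbb R^d$ be finite. For $S\subset\mathcal X$, let $R_T^{\rm lin}(S)$ be the minimax regret of the usual linear bandit with action set $S$, without costs and with gaps at most $1$. Let $w(S)=\inf_\pi w(S,V(\pi))$, where $\pi$ ranges over the probability measures on $S$ and the width is computed in the span of $S$. Define
$$W(\mathcal X)=\max_{S\subset\mathcal X}w(S).$$

**Corollary 2.** If $\mathcal X$ spans $\mathbb R^d$ and $d\ge2$, then for all $T\ge1$,
$$\frac{T\wedge W(\mathcal X)\sqrt T}{C\log^2(ed)}\le\max_{S\subset\mathcal X}R_T^{\rm lin}(S)\le C\big(T\wedge W(\mathcal X)\sqrt T\big).$$

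Hence, over any class of finite action sets closed under taking subsets, the minimax regret is $T\wedge\sqrt T\sup_Sw(S)$, up to $\log^2(ed)$. By comparison, the classical bounds $\sqrt{dT}$ and $\sqrt{dT(d\wedge\log|\mathcal X|)}$ can be a factor $\sqrt d$ apart. Some logarithmic loss is unavoidable in Corollary 2. For the canonical basis, $W$ is of order $\sqrt{d\log d}$ [15], while the regret is of order $\sqrt{dT}$ [12].

### 5.2 Multi-dimensional sensitive attributes

For any game, let
$$\bar\kappa=\max_{S\subset\mathcal A}\ \inf\{\mu(\mathcal A\setminus S):w(S,V(\mu))\le1\}.$$
In the biased linear bandit, action $a$ has a covariate $\tilde x_a$ and an attribute $z_a\in\mathbb R^q$, and $\theta=(\gamma,\omega)$. The reward is $\tilde x_a^\top\gamma-c_a$, and the observation has mean $\tilde x_a^\top\gamma+z_a^\top\omega$. Continuous and multi-dimensional attributes were left open in [8].

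**Corollary 3.** If $\bar\kappa>0$, then for $T$ large enough,
$$\frac{\bar\kappa^{1/3}T^{2/3}}{C\log^2(ed)}\le R_T^*(1)\le C\,\bar\kappa^{1/3}T^{2/3}.$$
In the biased linear bandit, with $\widehat\omega_\mu$ the least squares estimator of $\omega$ under the design $\mu$,
$$\bar\kappa=\max_{S\subset\mathcal A}\ \inf\Big\{\mu(\mathcal A\setminus S):\ \mathbb E\max_{a\in S}z_a^\top(\widehat\omega_\mu-\omega)\le1\Big\}.$$

For $z_a\in\{-1,1\}$, the constraint holds as soon as $\widehat\omega_\mu$ has variance at most $1$. So $\bar\kappa$ is at most the constant $\kappa_*$ of [8].

## 6 Conclusion

A single design problem describes the dependence of the regret on the geometry, the dimension and the horizon, up to $\log^2(ed)$, once the game may be perturbed by small known costs. We do not determine $R_T^*(0)$ for each isolated game. Proposition 1 shows that a formula for it would have to be unstable under vanishing perturbations. The best power of $\log d$, general convex parameter sets, and efficient computation of the designs also remain open.

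# Appendix

## A Proofs

We prove the theorems first, then their consequences, and finally the auxiliary lemmas. We write $|\cdot|$ for the Euclidean norm and use the following known results.

- **(F1)** [13] For a seminorm $N$, $\mathbb EN(g)^8\le C(\mathbb EN(g))^8$.
- **(F2)** [13] For a finite $Y\subset\mathbb R^d$, $\mathbb E\max_{y\in Y}y^\top g\le\max_{y\in Y}|y|\sqrt{2\log|Y|}$. If the points of $Y$ are at mutual distance at least $r$, then $\mathbb E\max_{y\in Y}y^\top g\ge r\sqrt{\log|Y|}/C$ (Sudakov).
- **(F3)** [17] If $0\preceq P_j\preceq I$ are independent $d\times d$ matrices with $\mathbb EP_j\preceq\delta I$, then $\mathbb P(\lambda_{\max}(\sum_{j\le n}P_j)\ge t)\le d\,e^{(e-1)n\delta-t}$.
- **(F4)** [4] For positive semidefinite $n\times n$ matrices $Q_a$ with sum $Q$, there are weights $t_a\ge0$, at most $Cn$ of them non-zero, such that $Q\preceq\sum_at_aQ_a\preceq2Q$.

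### A.1 Proof of Theorem 1

If $\varepsilon>1$, then $R_T\le2T\varepsilon$ and we are done, so assume $\varepsilon\le1$. Step 2 is possible by (F4), applied to the matrices $\mu_l(a)\operatorname{diag}(M_a^\top M_a,\widehat\Delta_a^l)$. For the analysis, we let the loop finish even if it goes past time $T$.

Call phase $l$ *good* if $\operatorname{osc}_{\mathcal A_l}(\widehat\theta_l-\theta)\le u_l/8$, and *bad* otherwise. Given the past, $\widehat\theta_l-\theta$ is centred Gaussian with covariance at most $(n_lV(\mu_l))^{-1}$. The oscillation therefore has conditional mean at most $2n_l^{-1/2}=2u_l(\varepsilon/u_l)^{1/4}$. By (F1) and Markov's inequality, phase $l$ is bad with probability at most $C(\varepsilon/u_l)^2$. Let $U=u_l$ for the first bad phase $l$, and $U=0$ if there is none. Then
$$\mathbb EU\le C\sum_{l:\,u_l\ge\varepsilon}\varepsilon^2/u_l\le C\varepsilon.$$

If all phases before $l$ are good, then $\mathcal A_l$ contains an optimal action and
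$$\Delta_a\le\widehat\Delta^l_a\le8(\Delta_a\vee u_l)\quad\text{for all }a.\tag{2}$$
This follows by induction. In a good phase $l$ an optimal action survives, every survivor has gap at most $3u_l/8\le u_{l+1}$, and every eliminated action has gap larger than $u_l/8$.

Under (2) we have $\mathcal A_l\subset S_{u_l}(\Delta)$. By Lemma 1(i), and since $\varepsilon_T(b)<\varepsilon\le1$,
$$8\kappa(\Delta,u_l)\le8(u_l/\varepsilon)\kappa_b(\varepsilon)<8T\varepsilon^2u_l.$$
So Step 1 succeeds as long as no phase has been bad.

In all cases, $\Delta_a\le\widehat\Delta_a^l+U$ for all $l$ and $a$. Indeed, the actions active at the start of the first bad phase have gap at most $U$, and the estimates of the other actions no longer change. Similarly, the action played after the loop has gap at most $\varepsilon+U$. Since $n_lT\varepsilon^2u_l=T\varepsilon(\varepsilon/u_l)^{1/2}$,
$$R_T\le T(\varepsilon+\mathbb EU)+\sum_{l:\,u_l\ge\varepsilon}\big(16T\varepsilon(\varepsilon/u_l)^{1/2}+Cd\big)\le CT\varepsilon+Cd\log(4/\varepsilon).$$
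The choice of $\varepsilon$ gives the result. ∎

### A.2 Proof of Theorem 2

We deduce the theorem from Theorem 3. Let $u=(\varepsilon_T(b)\wedge b)/2$, which we may assume positive. By Lemma 1(i), $\kappa:=\kappa_b(u)\ge Tu^3$. Choose $\theta^0\in\Theta$ and $c^0\in[0,b]^{\mathcal A}$ such that $\Delta=\Delta(\theta^0,c^0)$ satisfies $\kappa(\Delta,u)\ge\kappa/2$. Let $a^*$ be an action with $\Delta_{a^*}=0$, and define
$$S=S_u(\Delta),\qquad\bar\Delta_a=\Delta_a\vee u,\qquad\|\beta\|=16\max_a\frac{|(x_a-x_{a^*})^\top\beta|}{\bar\Delta_a}.$$

**The budget.** Set $\lambda=500^2$ and
$$\mathcal B=\Big\{V(\mu):\sum_a\mu(a)\bar\Delta_a\le7\lambda\kappa/u^2\Big\}.$$
By homogeneity in (1), every design with $V(\mu)\succ0$ satisfies $w(S,V(\mu))^2\sum_a\mu(a)\bar\Delta_a\ge\kappa/2$. Hence $w_*\ge u/\sqrt{14\lambda}$.

**The matrix $B_1$.** Let $t_j=2^ju$, for $j$ from $0$ to the first index with $t_j\ge2$. Lemma 1(i) gives $\kappa(\Delta,t_j)\le2^j\kappa$. So there are designs $\mu_j$ with
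$$w(S_{t_j}(\Delta),V(\mu_j))\le1,\qquad\sum_a\mu_j(a)\bar\Delta_a\le2^{j+1}\kappa.$$
Let $B_1=\lambda\sum_j2^{j/2}t_j^{-2}V(\mu_j)$. It belongs to $\mathcal B$ because $2\sum_j2^{-j/2}\le7$.

If $j$ is the first index with $\Delta_a\le t_j$, then $\bar\Delta_a\ge t_j/2$. Therefore $\|\beta\|\le32\sum_j\operatorname{osc}_{S_{t_j}(\Delta)}(\beta)/t_j$, and
$$\mathbb E\|B_1^{-1/2}g\|\le64\lambda^{-1/2}\sum_j2^{-j/4}\le1.$$

**The instances.** For $S'\subset S$, define costs in $[0,b]$ by
$$c_a^{S'}=\frac{c_a^0+u-\Delta_a}4\quad(a\in S'),\qquad c_a^{S'}=\frac{c^0_a+2u}4\quad(a\notin S').$$
Under these costs and the parameter $\theta=\theta^0/4+\beta$, the reward of $a$ equals, up to an additive constant,
$$x_a^\top\beta-\tfrac14(\Delta_a+u)\mathbf 1\{a\notin S'\}.$$
Suppose that $\|\beta\|\le1$. Then $\operatorname{osc}_{\mathcal A}(\theta)\le1/2$, so $\theta\in\Theta$. Every $a\notin S'$ has gap at least $\bar\Delta_a/4-\bar\Delta_a/16-u/16\ge\bar\Delta_a/8$. The gap of $a\in S'$ is $\max_{a'\in S'}(x_{a'}-x_a)^\top\beta$.

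**The procedures.** Fix any policy for each cost vector $c^{S'}$. We turn it into a procedure for the parameter $\beta$. Simulate the policy for $T$ rounds, adding $M_a\theta^0/4$ to the observations. Abort just before the sum of $\bar\Delta_{a_t}$ over the plays outside $S'$ would exceed $Tu$. Draw $\tau$ uniformly in $\{1,\dots,T\}$. Output $a_\tau$ if the run was not aborted and $a_\tau\in S'$, and any element of $S'$ otherwise.

The plays satisfy $\sum_t\bar\Delta_{a_t}\le2Tu\le2\kappa/u^2$, so $J\in\mathcal B$. Theorem 3 provides $S'$ and $\beta$ with $\|\beta\|\le1$ such that, with probability at least $1/4$, the output has gap at least
$$\gamma:=\frac{w_*}{C\ell^2}\wedge\frac u8.$$
Consider the uninterrupted run of the policy on this instance. If the procedure aborts, the sum of the gaps in this run exceeds $Tu/8$. Otherwise, an output with gap at least $\gamma$ implies that $a_\tau$ has gap at least $\gamma$. By Markov's inequality,
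$$\frac14\le\frac{8R_T}{Tu}+\frac{R_T}{T\gamma}\le\frac{2R_T}{T\gamma}.$$
Thus $R_T\ge T\gamma/8\ge Tu/(C\ell^2)$. ∎

### A.3 Proof of Theorem 3

We rely on three lemmas, proved in Section A.5. The first extracts a subset whose width comes from a single scale.

**Lemma 2.** There is a numerical constant $\alpha\in(0,1)$ with the following property. Let $w>0$ and $v=\alpha w/\ell$. If a finite set $X\subset\mathbb R^d$ satisfies $\mathbb E\max_{x\in X}x^\top g\ge w$ and $\operatorname{diam}X\le v$, then some $Y\subset X$ satisfies
$$\mathbb E\max_{x\in Y}x^\top g\ge v,\qquad\operatorname{diam}(Y)\sqrt{\log|Y|}\le v/\alpha.$$

The second is the data processing inequality. In it, $\mathcal N(m,I-P)$ should be read as the posterior law of a standard Gaussian vector after an adaptive experiment. We write $\mathrm I$ for mutual information.

**Lemma 3.** Let $\delta,\rho\in(0,1/2]$. Let $(m,P)$ be a random pair, independent of $g$, such that
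$$0\preceq P\preceq I,\qquad\mathbb EP\preceq\delta I,\qquad m+(I-P)^{1/2}g\sim\mathcal N(0,I).$$
Let $G=\rho m+(I-\rho^2P)^{1/2}g$. Then for every measurable map $Z$ from $\mathbb R^d$ to a finite set $Y$,
$$\mathrm I\big(Z(G);(m,P)\big)\le\big(16\delta\rho^2+d\,e^{-1/(4\rho^2)}\big)\log|Y|+1.$$

The third is a bracketing estimate.

**Lemma 4.** There is a family $\mathcal H$ of at most $e^{Cd^3}$ functions $h\ge0$ on $\mathbb R^d$, with $0.97\le\int h\le1$, such that the following holds. Whenever $|m|\le10\sqrt d$ and $I/2\preceq\Gamma\preceq I$, the density of $\mathcal N(m,\Gamma)$ is pointwise at least some $h\in\mathcal H$.

**Constants.** Set
$$v=\alpha w_*/\ell,\qquad\delta=10^{-6}\alpha^2,\qquad\sigma=\sqrt\delta/2,\qquad\rho=(A\ell)^{-1/2},\qquad k=\lceil50\log(200|\mathcal H|)\rceil.$$
Here $A\ge4$ is a numerical constant, large enough that $d\,e^{-A\ell/4}\le\delta\rho^2$ for all $d$. Note that $\log k\le C\ell$. A last numerical constant $\eta\in(0,1/2]$ is chosen in Step 4. For $B\succ0$, let
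$$D(B)=\max_{a,a'\in S}|B^{-1/2}(x_a-x_{a'})|.$$

#### Case 1: $D(B)\ge\eta v/\ell$ for all invertible $B\in\mathcal B$

Here two hypotheses suffice. Take $S'=S$ and $B=(\mathbb E_0J+B_1)/2\in\mathcal B$. Let $a,a'$ attain $D(B)$, and set
$$\theta=\frac{B^{-1}(x_a-x_{a'})}{4D(B)}.$$
Then $\theta^\top B\theta=1/16$. The gaps of any output under $\theta$ and under $-\theta$ sum to $\operatorname{osc}_S(\theta)\ge D(B)/4$. So for one of the two signs, the gap is at least $D(B)/8$ with $\mathbb P_0$-probability at least $1/2$.

We have $\mathrm{KL}(\mathbb P_0,\mathbb P_{\pm\theta})=\theta^\top(\mathbb E_0J)\theta/2\le1/16$. By Pinsker's inequality, the same event has probability at least $1/4$ under the corresponding parameter. Moreover, $D(B)/8\ge w_*/(C\ell^2)$.

For a unit vector $e$, conditioning on $e^\top g$ gives $\mathbb E\|B_1^{-1/2}g\|\ge\sqrt{2/\pi}\,\|B_1^{-1/2}e\|$. Since $\theta^\top B_1\theta\le1/8$, we get $\|\theta\|\le\mathbb E\|B_1^{-1/2}g\|$, as required.

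#### Case 2: $D(B_0)<\eta v/\ell$ for some invertible $B_0\in\mathcal B$

Fix $a_0\in S$ and put $D=2\eta v/\ell\le v$. For $B\in\mathcal B$, define
$$H=\frac{B+B_0+B_1}3\in\mathcal B,\qquad\phi_a=H^{-1/2}(x_a-x_{a_0}).$$
The set $\{\phi_a:a\in S\}$ contains $0$, has diameter at most $D$, and has Gaussian width at least $w_*$. Call $Y\subset S$ a *cluster for $B$* if
$$\mathbb E\max_{a\in Y}\phi_a^\top g\ge v,\qquad\operatorname{diam}\{\phi_a:a\in Y\}\sqrt{\log|Y|}\le v/\alpha.\tag{3}$$
By Lemma 2, every $B\in\mathcal B$ has a cluster.

Order the actions. For any $Y\subset S$, let $Z_Y(g)$ be the first maximizer of $\phi_a^\top g$ over $a\in Y$, and let $\nu_Y$ be its law. Define
$$K_Y=\exp\big(100(17\delta\rho^2\log|Y|+2)\big),\qquad N_Y=\lceil K_Y^2\rceil.$$
These two numbers do not depend on $B$.

**Step 1: a null model adapted to the procedures.** Given $B\in\mathcal B$ and a probability $\pi$ on the subsets of $S$, consider the following experiment.

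- Draw $Y_1,\dots,Y_k$ independently from $\pi$.
- Draw independent actions $a_{ij}\sim\nu_{Y_i}$ for $i\le k$ and $j\le N_{Y_i}$. Let $S'$ be the set of these actions.
- Independently, draw $\vartheta\sim\mathcal N(0,I)$. Run the procedure of $S'$ with the parameter $\theta=\sigma H^{-1/2}\vartheta$.

Let $\Phi(\pi,B)\in\mathcal B$ be the expectation of $J$ in this experiment. The law $\mathcal N(0,H^{-1})$ is continuous in $B$ for the total variation distance. Hence the laws of $S'$ and of $\theta$ are continuous in $(\pi,B)$ for this distance. Since $J$ is bounded, $\Phi$ is continuous.

Let $\Pi(B)$ be the set of probabilities supported on the clusters for $B$. It is non-empty and convex. Its graph is closed, because the conditions (3) are closed in $B$. Kakutani's theorem, applied to $(\pi,B)\mapsto\Pi(B)\times\{\Phi(\pi,B)\}$, gives a pair with
$$\pi\in\Pi(B),\qquad B=\Phi(\pi,B).$$
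We fix this pair, and denote by $\mathbb P$ the law of the experiment.

**Step 2: the procedure gains little information.** After the output $\widehat a$, we add one artificial observation
$$s=\phi_{\widehat a}^\top\vartheta+(D/\sigma)\zeta,$$
where $\zeta\sim\mathcal N(0,1)$ is independent of the rest. Let $\mathcal F$ be generated by the $Y_i$, the $a_{ij}$, the run of the procedure, $\widehat a$ and $s$.

All observations are linear in $\vartheta$ with Gaussian noise, and each measurement is chosen from the past. So the law of $\vartheta$ given $\mathcal F$ is $\mathcal N(m,I-P)$, where $m$ is $\mathcal F$-measurable and
$$I-P=(I+J')^{-1},\qquad J'=\sigma^2H^{-1/2}JH^{-1/2}+\sigma^2D^{-2}\phi_{\widehat a}\phi_{\widehat a}^\top.$$
We have $P\preceq J'$, and the fixed point gives $\mathbb EJ=B\preceq3H$. Therefore $\mathbb EP\preceq4\sigma^2I=\delta I$.

Let $G=\rho\vartheta+\sqrt{1-\rho^2}\,g$, with $g$ independent of the rest. Then $G\sim\mathcal N(0,I)$, and its law given $\mathcal F$ is $\mathcal N(\rho m,I-\rho^2P)$. For a fixed $Y$, let $q_Y$ be the law of $Z_Y(G)$ given $\mathcal F$, and let $f_Y=q_Y/\nu_Y$. Lemma 3 yields
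$$\mathbb E\,\mathrm{KL}(q_Y,\nu_Y)\le17\delta\rho^2\log|Y|+1.$$
Since $t\log t\ge-1$, we have $\sum_aq_Y(a)(\log f_Y(a))_+\le\mathrm{KL}(q_Y,\nu_Y)+1$. Markov's inequality and the definition of $K_Y$ then give
$$\mathbb E\,q_Y(f_Y>K_Y)\le0.01.\tag{4}$$

**Step 3: planting a good action.** We define a second law $\mathbb Q$. Draw the $Y_i$ and the $a_{ij}$ as before. Pick $i$ uniformly, then $j\le N_{Y_i}$ uniformly, and set $Y^\circ=Y_i$ and $a^\circ=a_{ij}$. Draw $(\vartheta,G)$ from its Gaussian law conditioned on $Z_{Y^\circ}(G)=a^\circ$. Then run the procedure and observe $s$ as before.

Given $Y^\circ$, the action $a^\circ$ has law $\nu_{Y^\circ}$. Hence, under $\mathbb Q$ and given $Y^\circ$,
$$(\vartheta,G)\text{ has its unconditioned Gaussian law, and }a^\circ=Z_{Y^\circ}(G).\tag{5}$$
By Bayes' formula, the conditioning multiplies the density of $\vartheta$ by $\mathbb P(Z_Y(G)=a\mid\vartheta)/\nu_Y(a)$, evaluated at $(Y,a)=(Y^\circ,a^\circ)$. Averaging over $(i,j)$ and conditioning on $\mathcal F$, the likelihood ratio on $\mathcal F$ is
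$$\Lambda=\frac{d\mathbb Q}{d\mathbb P}\Big|_{\mathcal F}=\frac1k\sum_{i\le k}\frac1{N_{Y_i}}\sum_{j\le N_{Y_i}}f_{Y_i}(a_{ij}).$$
We claim that
$$\mathbb P(\Lambda\ge1/2)\ge0.94.\tag{6}$$

The functions $f_Y$ depend on the $a_{ij}$, because the procedure knows $S'$. We therefore need a uniform deviation bound. For $h\in\mathcal H$, let $h_Y(a)=\int_{\{Z_Y=a\}}h$, and set
$$\Lambda_h=\frac1k\sum_i\frac1{N_{Y_i}}\sum_j\Big(\frac{h_{Y_i}(a_{ij})}{\nu_{Y_i}(a_{ij})}\wedge K_{Y_i}\Big).$$
Its mean is
$$\mathbb E\Lambda_h=\sum_Y\pi(Y)\sum_a\big(h_Y(a)\wedge K_Y\nu_Y(a)\big).$$
Given the $Y_i$, the variable $\Lambda_h$ is a sum of independent terms whose squared ranges add up to at most $\sum_iK_{Y_i}^2/(k^2N_{Y_i})\le1/k$. Its conditional mean is an average of $k$ independent variables in $[0,1]$. Applying Hoeffding's inequality twice,
$$\mathbb P(\Lambda_h<\mathbb E\Lambda_h-0.2)\le2e^{-k/50}.$$

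Consider the following three events.

- $\Lambda_h\ge\mathbb E\Lambda_h-0.2$ for all $h\in\mathcal H$. This fails with probability at most $0.01$, by the choice of $k$.
- $|m|\le10\sqrt d$. This fails with probability at most $0.01$, since $\mathbb E|m|^2\le d$.
- $\sum_Y\pi(Y)q_Y(f_Y>K_Y)\le1/4$. This fails with probability at most $0.04$, by (4).

On their intersection, Lemma 4 provides $h\in\mathcal H$ below the density of $\mathcal N(\rho m,I-\rho^2P)$. Then $h_Y\le q_Y$ for all $Y$, so $\Lambda\ge\Lambda_h$ and
$$\sum_a\big(h_Y(a)\wedge K_Y\nu_Y(a)\big)\ge\sum_{a:\,f_Y(a)\le K_Y}h_Y(a)\ge0.97-q_Y(f_Y>K_Y).$$
Thus $\Lambda\ge0.97-0.25-0.2>1/2$, which proves (6).

**Step 4: under $\mathbb P$, no action of the list is good.** Let $e_i$ be the first element of $Y_i$, and let $r_i=\operatorname{diam}\{\phi_a:a\in Y_i\}\le D$. Under $\mathbb P$, the vector $\vartheta$ is independent of the list. By a union bound, with probability at least $0.98$, for all $i$ and $j$,
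$$\phi_{e_i}^\top\vartheta\le D\sqrt{2\log(100k)},\qquad(\phi_{a_{ij}}-\phi_{e_i})^\top\vartheta\le r_i\sqrt{2\log(100kN_{Y_i})}.$$
We have $\log N_Y\le3400\,\delta\rho^2\log|Y|+401$, and each $Y_i$ satisfies (3). So on this event,
$$\max_{a\in S'}\phi_a^\top\vartheta\le\sqrt{6800\,\delta}\,\frac{\rho v}\alpha+C_0D\sqrt\ell\le\frac{\rho v}8+C_0D\sqrt\ell,$$
where $C_0$ is a numerical constant that does not depend on $\eta$. Since $D\sqrt\ell=2\eta\sqrt A\,\rho v$, we can fix the numerical constant $\eta$ so that
$$C_0D\sqrt\ell+3D/\sigma\le\rho v/8.\tag{7}$$
As $|\zeta|\le3$ with probability at least $0.99$, we obtain $\mathbb P(s\le\rho v/4)\ge0.97$. This event belongs to $\mathcal F$, so (6) gives
$$\mathbb Q(s\le\rho v/4)\ge\tfrac12(0.94-0.03)>0.45.$$
Using (7) and the bound on $\zeta$ again,
$$\mathbb Q\big(\phi_{\widehat a}^\top\vartheta\le3\rho v/8\big)\ge0.44.\tag{8}$$

**Step 5: under $\mathbb Q$, the planted action is good.** Condition on $Y^\circ$. By (5), we can write $\vartheta=\rho G+\sqrt{1-\rho^2}\,G'$ with $G$ and $G'$ independent standard Gaussian vectors. Then
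$$\phi_{a^\circ}^\top\vartheta=\rho\max_{a\in Y^\circ}\phi_a^\top G+\sqrt{1-\rho^2}\,\phi_{a^\circ}^\top G'.$$
The mean is at least $\rho v$, by (3). The two terms are uncorrelated, and the maximum is a $D$-Lipschitz function of $G$. By the Gaussian Poincaré inequality, the variance is at most $D^2$. Since (7) implies $D\le\rho v/40$, Chebyshev's inequality gives
$$\mathbb Q(\phi_{a^\circ}^\top\vartheta\ge3\rho v/4)\ge0.99.$$

By (5) and $H\succeq B_1/3$, we also have $\mathbb E_{\mathbb Q}\|\theta\|\le\sqrt3\,\sigma\,\mathbb E\|B_1^{-1/2}g\|$. So $\|\theta\|\le\mathbb E\|B_1^{-1/2}g\|$ with $\mathbb Q$-probability at least $0.99$.

Combining these two facts with (8), with $\mathbb Q$-probability at least $0.42$ the norm bound holds and
$$(x_{a^\circ}-x_{\widehat a})^\top\theta=\sigma(\phi_{a^\circ}-\phi_{\widehat a})^\top\vartheta\ge\frac{3\sigma\rho v}8\ge\frac{w_*}{C\ell^{3/2}}.$$
We have $a^\circ\in S'$, and given $(S',\theta)$ the procedure of $S'$ runs with the law $\mathbb P_\theta$. Hence some value of $(S',\theta)$ satisfies the conclusion of the theorem. ∎

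### A.4 Proofs of Corollaries 2 and 3 and of Proposition 1

**Proof of Corollary 2.** Write $W=W(\mathcal X)$. Take a basis $S\subset\mathcal X$. Under a design $\pi$ on $S$, the variables $x^\top V(\pi)^{-1/2}g$ are independent with variances $1/\pi(x)$, and one of these is at least $d$. Since $d\ge2$, this gives $W\ge\sqrt d/C$.

For the upper bound, consider a subset of $\mathcal X$ as a game in its own span. In (1), use designs supported on $S_u(\Delta)$, plus an arbitrarily small mass elsewhere. This gives $\kappa_0(u)\le uW^2$, so $\varepsilon_T(0)\le W/\sqrt T$. If $T\ge d$, the rounding term of Theorem 1 is at most $C\sqrt{dT}\le CW\sqrt T$. The regret is always at most $T$, which also covers the case $T<d$.

For the lower bound, let $S$ attain $W$, and work in its span. Set $n=T\vee16W^2$ and
$$\mathcal B=\{V(\mu):\mu\text{ is supported on }S,\ \mu(S)\le n\}.$$
Then $w_*=W/\sqrt n\le1/4$. Choose $B_1\in\mathcal B$ with $w(S,B_1)\le2w_*$, and take $\|\cdot\|=\operatorname{osc}_S$, so that $\mathbb E\|B_1^{-1/2}g\|\le1$. A policy for $S'$ gives a procedure that outputs the action of a uniformly random round. By Theorem 3, one of these policies has regret at least $Tw_*/(C\ell^2)$ on an instance with gaps at most $1$. Finally, $Tw_*=W\sqrt T\wedge(T/4)$. ∎

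**Proof of Corollary 3.** Taking $\theta=0$ and $c=\mathbf 1_{\mathcal A\setminus S}$ shows that $\kappa_1(u)\ge\bar\kappa$ for $u<1$.

Conversely, fix for each $S$ a design $\mu_S$ with $w(S,V(\mu_S))\le1$ and $\mu_S(\mathcal A\setminus S)\le2\bar\kappa$. For $u\le 1$, we get $\kappa_1(u)\le4\bar\kappa+u\max_S\mu_S(S)$, which is at most $5\bar\kappa$ for small $u$. So for large $T$,
$$(\bar\kappa/T)^{1/3}\le\varepsilon_T(1)\le(5\bar\kappa/T)^{1/3},$$
and Corollary 1 applies.

In the biased linear bandit, $x_a=M_a^\top-(0,z_a)$. Adding a mass $n$ to each action of $S$ leaves $\mu(\mathcal A\setminus S)$ unchanged and increases neither of the two widths. It ensures that $M_aV^{-1}M_a^\top\le1/n$ on $S$, so the widths of $\{x_a\}_{a\in S}$ and $\{(0,z_a)\}_{a\in S}$ then differ by at most $|S|/\sqrt n$. Letting $n\to\infty$ and rescaling shows that the two infima coincide. ∎

**Proof of Proposition 1.** Let $\theta=(\theta_1,\dots,\theta_k,s)$ with $\theta_i\in\mathbb R^{k^2}$ and $s\in\mathbb R$, so that $d=k^3+1$. There are $k$ probes: probe $i$ has reward $0$ and observes $(\theta_i,s)$. The other actions observe nothing. They have rewards $e^\top\theta_i\pm s$, where $i\le k$ and $e$ ranges over a symmetric $(1/T)$-net of the unit sphere.

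At $\theta=(0,\dots,0,1/2)$, all actions with the sign $+$ are optimal and the probes have gap $1/2$. A width of at most $1$ requires a mass of at least $k^2/C$ on each probe. So $\kappa_0(u)\ge k^3/C$ for $u<1/2$, and $T\varepsilon_T(0)\ge kT^{2/3}/C$ for large $T$.

Now play each probe $n$ times, and let $\widehat\theta_i$ be the empirical means. For $t\ge1$, Gaussian and $\chi^2$ tail bounds give, with probability at least $1-Ce^{-t}$,
$$\big||\widehat\theta_i|^2-k^2/n-|\theta_i|^2\big|\le C\big(|\theta_i|\sqrt{t/n}+kt/n\big).$$
On this event, $(|\widehat\theta_i|^2-k^2/n)_+^{1/2}$ is within $C\sqrt{kt/n}$ of $|\theta_i|$. Selecting the block with the largest estimate thus loses at most $C\sqrt{k\ell/n}$ in expectation.

Probe this block $kn$ more times, and then commit to its empirically best action. This loses a further $C\sqrt{k/n}+C/T$ per round. The regret is at most $2kn+CT\sqrt{k\ell/n}+C$. For $n=\lceil(T^2\ell/k)^{1/3}\rceil$ and large $T$, this is at most $Ck^{2/3}\ell^{1/3}T^{2/3}$. ∎

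### A.5 Auxiliary lemmas

**Proof of Lemma 1.** (i) For $t\in(0,1]$, we have $\Delta(t\theta,tc)=t\Delta(\theta,c)$ and $\kappa(t\Delta,tu)=t\kappa(\Delta,u)$. Hence $\kappa_b(tu)\ge t\kappa_b(u)$.

(ii) The first inequality holds because $\kappa_0\le\kappa_b$. For the second, let $u\in(2b,1]$, $\Delta=\Delta(\theta,c)$ and $\Delta'=\Delta(\theta,0)$. The two gap vectors differ by at most $b$ in each coordinate. So $S_u(\Delta)\subset S_{2u}(\Delta')$ and $\Delta_a\vee u\le2(\Delta'_a\vee2u)$. By (i), and since $u/2>\varepsilon_T(0)$,
$$\kappa_b(u)\le2\kappa_0(2u)\le8\kappa_0(u/2)<Tu^3.$$
Hence $\varepsilon_T(b)\le2b$. ∎

**Proof of Lemma 2.** Let $r_j=2^{-j}v$, and let $X_j$ be a maximal subset of $X$ with mutual distances larger than $r_j$. Then $X_0$ is a single point. Assign to each point of $X_j$ a parent in $X_{j-1}$ at distance at most $r_{j-1}$. Let $p_j$ be the largest number of children of a point of $X_{j-1}$, so that $|X_j|\le p_1\cdots p_j$.

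Let $L=\lceil\log_2(2\sqrt d)\rceil\le2\ell$. Replacing $X$ by $X_L$ reduces the width by at most $r_L\sqrt d\le w/2$. Chaining along parents and using (F2),
$$\frac w2\le\sum_{j=1}^Lr_{j-1}\sqrt{2\log|X_j|}\le4\sqrt2\sum_{i=1}^Lr_i\sqrt{\log p_i}.$$
So some $i$ satisfies $r_i\sqrt{\log p_i}\ge t:=w/(24\ell)$.

Let $p\ge2$ be the smallest integer with $r_i\sqrt{\log p}\ge t$. If $\alpha\le1/24$, then $r_i\le t$, and the minimality of $p$ gives $r_i\sqrt{\log p}\le\sqrt2\,t$. Take for $Y$ a set of $p$ points of $X_i$ with the same parent. Its diameter is at most $4r_i$, so
$$\operatorname{diam}(Y)\sqrt{\log|Y|}\le4\sqrt2\,t\le w/\ell=v/\alpha.$$
By Sudakov's inequality, its width is at least $t/C$. This exceeds $v$ if $\alpha$ is small enough. ∎

**Proof of Lemma 3.** We embed many independent copies of the experiment in a single Gaussian vector. The copies then have to share the entropy of $Z$.

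Computing the characteristic function of $m+(I-P)^{1/2}g$ gives
$$\mathbb E\exp\big(\mathrm i\,t^\top m+\tfrac12t^\top Pt\big)=1\quad\text{for all }t\in\mathbb R^d.\tag{9}$$
Let $n=\lfloor1/(8\delta\rho^2)\rfloor$. Since $8\delta\rho^2\le1$, we have $n\ge1/(16\delta\rho^2)$. Let $U_j=(m_j,P_j)$, $j\le n$, be independent copies of $(m,P)$, independent of $g$. By (F3), the event
$$\mathcal E=\Big\{\rho^2\sum_{j\le n}P_j\preceq I/2\Big\}$$
fails with probability at most $d\,e^{-1/(4\rho^2)}$.

Fix $r\le n$. Set $\chi_r=1$. For $j\ne r$, let $\chi_j$ be the indicator of the event $\rho^2\sum_{j'<j,\,j'\ne r}P_{j'}\preceq I/2$. These partial sums increase with $j$, so
$$Q_r:=\rho^2\sum_j\chi_jP_j\preceq(1/2+2\rho^2)I\preceq I.$$
We can therefore define
$$G_r=\rho\sum_j\chi_jm_j+(I-Q_r)^{1/2}g.$$
Integrating out $g$,
$$\mathbb E\big[e^{\mathrm i\,t^\top G_r}\mid U_r\big]=e^{-|t|^2/2}\,\mathbb E\Big[\prod_j\exp\Big(\chi_j\big(\mathrm i\rho\,t^\top m_j+\tfrac12\rho^2t^\top P_jt\big)\Big)\ \Big|\ U_r\Big].$$
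Each $\chi_j$ depends only on earlier copies, and the factors are bounded. We integrate out the $U_j$ with $j\ne r$, from the last to the first. By (9), each of them contributes $1$. What remains is the characteristic function of $\mathcal N(\rho m_r,I-\rho^2P_r)$. Hence $(U_r,G_r)$ has the law of $((m,P),G)$.

On $\mathcal E$, all the indicators equal $1$ for every $r$, so $G_1=\dots=G_n$. Write $Z_r=Z(G_r)$. By Fano's inequality,
$$\mathrm I(Z_r;U_r)\le\mathrm I(Z_1;U_r)+\mathrm H(Z_r\mid Z_1)\le\mathrm I(Z_1;U_r)+\log2+\mathbb P(\mathcal E^c)\log|Y|.$$
Since the $U_r$ are independent,
$$\sum_{r\le n}\mathrm I(Z_1;U_r)\le\mathrm I(Z_1;U_1,\dots,U_n)\le\log|Y|.$$
Averaging over $r$ gives $\mathrm I(Z(G);(m,P))\le(1/n+\mathbb P(\mathcal E^c))\log|Y|+\log2$, which proves the lemma. ∎

**Proof of Lemma 4.** Each of these Gaussian laws gives mass at least $0.99$ to the ball $\Omega$ with centre $0$ and radius $20\sqrt d$. Its log-density is a polynomial of degree $2$. This polynomial has at most $3d^2$ coefficients, each bounded by $Cd$, and each monomial is bounded by $400d$ on $\Omega$.

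Round the coefficients to multiples of $1/(120000\,d^3)$. The resulting polynomial $\psi$ is within $0.01$ of the log-density on $\Omega$. Then $h=e^{\psi-0.01}\mathbf 1_\Omega$ lies below the density, and $\int h\ge0.99\,e^{-0.02}\ge0.97$. At most $(Cd^4)^{3d^2}\le e^{Cd^3}$ functions arise in this way. ∎
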